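\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{\underline{Aut}}
\DeclareMathOperator{\Isom}{\underline{Isom}}
\DeclareMathOperator{\HH}{H}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

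\title{Unramified Brauer groups of stacks via cyclic twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the purity theorem of Loughran and Santens, which describes the unramified Brauer group of a smooth proper tame Deligne--Mumford stack in terms of its sectors. The proof works over any field and for classes of any order. It uses no residue maps. Instead we show that a class is unramified exactly when its values are unchanged on twisting points by $\mu_n$-torsors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The unramified Brauer group}
Let $\X$ be a smooth proper tame Deligne--Mumford (DM) stack over a field $k$. Loughran and Santens \cite[Def.~5.10]{LS24} call a class $b \in \Br \X = \HH^2(\X,\Gm)$ \emph{unramified} if $b(x) \in \Br \OO$ for every discrete valuation ring $\OO \supseteq k$, with fraction field $K$, and every $x \in \X(K)$. For a scheme this is automatic, because $x$ extends to $\OO$. For a stack it is a real condition, and the unramified classes on $BG$ enter their prediction for the leading constant in Malle's conjecture.

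The main theorem of their theory replaces this family of conditions by finitely many. Let $I_{\mu_n}\X$ be the stack of pairs $(x,\gamma)$, where $x$ is an object of $\X$ and $\gamma \colon \mu_n \to \Aut(x)$ is an injective homomorphism. Such a pair is the same as a representable map $B\mu_n \to \X$ \cite[\S 3]{AGV08}. A \emph{sector} of order $n$ is a connected component $\Sec$ of $I_{\mu_n}\X$; it carries a universal map $f_\Sec \colon (B\mu_n)_\Sec \to \X$.

\subsection{Main result}
Let $F$ be a field and let $f \colon (B\mu_n)_F \to \X$ correspond to $(x,\gamma)$. For a non-zero element $u$ of $F$, or of an extension of $F$, we write $f(u)$ for the image under $f$ of the $\mu_n$-torsor $z^n = u$. Thus $f(1) = x$, and $f(u)$ is the twist of $x$ by this torsor.

\begin{theorem}[Purity] \label{thm:main}
Let $k$ be a field, $\X$ a smooth proper tame DM stack over $k$, and $b \in \Br \X$. The following conditions are equivalent.
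\begin{enumerate}
\item The class $b$ is unramified.
\item $f^*b \in \Br F$ for all fields $F/k$, all $n$ and all representable $f \colon (B\mu_n)_F \to \X$.
\item $f^*b \in \Br T$ for all algebraic stacks $T$ over $k$, all $n$ and all representable $T$-morphisms $f \colon (B\mu_n)_T \to \X_T$.
\item $f_\Sec^*b \in \Br \Sec$ for all sectors $\Sec$ of $\X$.
\item $b(f(u)) = b(f(1))$ for all $F$ and $f$ as in \textup{(2)} and all $u \in F^\times$.
\end{enumerate}
\end{theorem}

The equivalence of (1)--(4) is \cite[Thm.~1.8, Thm.~5.19]{LS24}. Our contribution is the proof, which passes through the extra condition (5) and rests on two statements about values of Brauer classes.
\begin{itemize}
\item For a point $x$ over $F((t))$ there is an $f$ over $F$ with $b(x) = b(f(t))$ (Proposition~\ref{prop:formula}). This gives (2) $\Rightarrow$ (1).
\item A Brauer class on a smooth separated DM stack is determined by its values over fields (Proposition~\ref{prop:values}). This gives (5) $\Rightarrow$ (4).
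\end{itemize}
The implication (1) $\Rightarrow$ (5) is the substitution $t \mapsto ut^n$, and (4) $\Rightarrow$ (3) $\Rightarrow$ (2) are formal.

\subsection{Earlier work}
The proof in \cite[\S\S 5.7--5.9]{LS24}, which is the only one we know in this generality, is a comparison of residues. It computes the higher direct images of $\Gm$ for neutral $\mu_n$-gerbes and for root stacks, and derives a residue sequence for each. The two sequences are then connected by the valuative criterion of Bresciani and Vistoli \cite{BV24}. Such residues were also studied by Oesinghaus \cite{Oes18} and Achenjang \cite{Ach24}.

We keep from \cite{LS24} the passage to $F((t))$, the specialisation of a point to a map from $B\mu_n$, and the test point $f(t)$. The saving is that we never compute the Brauer group of a gerbe or a root stack. Both calculations of direct images, both residue sequences and their comparison are therefore unnecessary. We also do not invoke \cite{BV24}: only an easy special case is needed, and we prove it in \S\ref{sec:local}. (Residues have further uses in \cite{LS24}, which our argument does not replace.)

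The case $\X = BG$ goes back to Bogomolov \cite{Bog87}; for non-closed fields see \cite{CT12,LA17}, and for quotients of rational varieties see \cite{KT24}. More recently, \cite{LS26} develops the Brauer group of $BG$ through central extensions, and \cite{Dhi26} treats connected linear groups $G$. The classical arguments that we borrow are credited in remarks after the proofs which use them.

\subsection{Structure of the paper}
We prove the formula for points over $F((t))$ in \S\ref{sec:local}, and the statement on values in \S\ref{sec:values}. These sections are independent. In \S\ref{sec:proof} we deduce Theorem~\ref{thm:main} and give an example.

\subsection{Notation and conventions}
A DM stack over $k$ is \emph{tame} if its geometric stabilisers have order invertible in $k$. Hence every $n$ occurring in Theorem~\ref{thm:main} is invertible in $k$. Given $\Y \to \mathcal{Z}$ and $c \in \Br \Y$, we write $c \in \Br \mathcal{Z}$ to mean that $c$ is a pull-back from $\mathcal{Z}$. We use the following standard facts.

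\begin{enumerate}[label=(\Alph*)]
\item \label{A} The stack $\X$ has a proper coarse space $M$. This has an \'etale cover by schemes $M'$ such that $\X \times_M M' \cong [U/G]$, where $U$ is finite over $M'$ and $G$ is a geometric stabiliser of $\X$ \cite[Thm.~11.1.2, Thm.~11.3.1]{Ols16}.

\item \label{B} For a field $F$, the map $\Br F \to \Br F[[t]]$ is bijective and $\Br F[[t]] \to \Br F((t))$ is injective \cite[\S\S 3.4--3.5]{CTS21}.

\item \label{C} If a finite group $\Gamma$ acts on a local ring $R$, then, functorially in $R$,
\[
\ker\big(\Br [\Spec R/\Gamma] \to \Br R\big) = \HH^2(\Gamma,R^\times).
\]
This is the Hochschild--Serre sequence in low degree, as $\Pic R = 0$.

\item \label{D} The sectors of $\X$ are smooth separated DM stacks of finite type over $k$ \cite[\S 3.1]{AGV08}. (Smoothness holds in every characteristic. Over $k^{\mathrm{sep}}$, the part of $I_{\mu_n}\X$ above a chart $[U/G]$ has an \'etale cover by the fixed loci $U^g$ with $g$ of order $n$. These are smooth because $U$ is smooth and $n$ is invertible \cite[Prop.~3.4]{Edi92}.)
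\end{enumerate}

\section{Points over Laurent series fields} \label{sec:local}

In this section $F$ is a field with a homomorphism $k \to F[[t]]$. We put $K = F((t))$ and fix $x \in \X(K)$. We do not assume that $k$ maps into $F$, since this cannot always be arranged in positive characteristic. This causes no difficulty: a map $(B\mu_n)_F \to \X$ itself makes $F$ an extension of $k$, and pulling back Brauer classes makes no reference to $k$.

\subsection{Extending a point}

\begin{lemma} \label{lem:extend}
There exist an integer $n$ invertible in $F$ and a finite Galois extension $E/F$, containing the $n$th roots of unity, with the following property. If $s^n = t$, then the image of $x$ in $\X(E((s)))$ extends to a point of $\X(E[[s]])$.
\end{lemma}

\begin{proof}
We use \ref{A}. As $M$ is a proper algebraic space, the image of $x$ in $M$ extends to $F[[t]]$. After a finite separable extension of $F$, this $F[[t]]$-point lifts to one of the $M'$ by Hensel's lemma. Then $x$ is a point of $[U/G]$, so it lifts to $U$ over a field extension of degree dividing $|G|$. That extension is tamely ramified, hence lies in a field $E((t^{1/n}))$ with $E/F$ finite separable and $n$ invertible in $F$ \cite[Ch.~II, \S 7]{Neu99}. Since $U$ is finite over $M'$, the lift extends to $E[[t^{1/n}]]$. Finally, enlarge $E$.
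\end{proof}

\subsection{The value of a Brauer class}

\begin{proposition} \label{prop:formula}
There is a representable map $f \colon (B\mu_m)_F \to \X$, for some $m$, such that
\[
b(x) = b(f(t)) \in \Br K \quad \text{for all } b \in \Br \X.
\]
\end{proposition}

\begin{proof}
With the notation of Lemma~\ref{lem:extend}, put
\[
R = E[[s]], \quad L = E((s)), \quad \Gamma = \Gal(L/K) = \mu_n(E) \rtimes \Gal(E/F),
\]
and let $y \in \X(R)$ extend $x_L$. The schemes $\Isom(\sigma^*y,y)$ for $\sigma \in \Gamma$ are finite over $R$, as $\X$ is separated and DM. So the descent isomorphisms $\sigma^*x_L \cong x_L$ extend uniquely over $R$, and by uniqueness they still satisfy the cocycle condition. We obtain a map
\[
g \colon \D := [\Spec R/\Gamma] \to \X
\]
whose restriction to $[\Spec L/\Gamma] = \Spec K$ is $x$.

For $A = F$, $F[[s]]$ or $F((s))$ we have $[\Spec (A \otimes_F E)/\Gamma] = [\Spec A/\mu_n]$. The equivariant homomorphisms $E \to R \to R/sR = E$ therefore give maps
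\[
(B\mu_n)_F \xrightarrow{\ i\ } \D \xrightarrow{\ r\ } (B\mu_n)_F, \qquad r \circ i = \mathrm{id},
\]
and the restriction of $r$ to $\Spec K$ is the torsor $s^n = t$.

We claim that $i^*$ is injective on $\Br \D$. Suppose that $i^*c = 0$. Then $c$ vanishes on $\Spec E$, hence on $\Spec R$ by \ref{B}. By \ref{C} it is an element of $\HH^2(\Gamma,R^\times)$ with trivial image in $\HH^2(\Gamma,E^\times)$. It is thus represented by a cocycle $1 + z_{\sigma,\tau}$ with $z_{\sigma,\tau} \in s^jR$ for some $j \geq 1$. As $n$ is invertible and $E/F$ is separable, there is $\theta \in E$ with $\sum_{\rho \in \Gamma} \rho(\theta) = n \operatorname{Tr}_{E/F}(\theta) = 1$. Put
\[
w_\sigma = \sum_{\rho \in \Gamma} z_{\sigma,\rho} \cdot \sigma\rho(\theta) \in s^jR.
\]
The cocycle condition gives $z_{\sigma,\tau} \equiv \sigma(z_{\tau,\rho}) - z_{\sigma\tau,\rho} + z_{\sigma,\tau\rho} \bmod s^{j+1}$. Multiplying by $\sigma\tau\rho(\theta)$ and summing over $\rho$, we find that
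\[
z_{\sigma,\tau} \equiv \sigma(w_\tau) - w_{\sigma\tau} + w_\sigma \mod s^{j+1}.
\]
So dividing our cocycle by the coboundary of $1 + w_\sigma$ replaces $j$ by $j+1$. Repeat this. The product of the correcting cochains converges in $R^\times$, so $c = 0$ as claimed.

Now let $f = g \circ i$. The classes $g^*b$ and $r^*f^*b$ have the same image under $i^*$, so they are equal. Restricting to $\Spec K$ gives $b(x) = b(f(t))$.

It remains to make $f$ representable. Let $\mu_d$ be the kernel of $\mu_n \to \Aut(f(1))$ and put $m = n/d$. Then $f$ factors through a representable map $(B\mu_m)_F \to \X$, via $\zeta \mapsto \zeta^d$. This homomorphism sends the torsor $z^n = t$ to the torsor $z^m = t$, so the point $f(t)$ is unchanged.
\end{proof}

\begin{remark}
The stack $\D$ is the $n$th root stack of $F[[t]]$, so the existence of $g$ is a special case of \cite{BV24}. The successive approximation is the classical proof that principal units have trivial cohomology in a tame extension; see \cite[Ch.~XII, \S 3]{Ser79} for unramified extensions. It does not depend on the order of $b$, so $p$-torsion in characteristic $p$ needs no separate treatment.
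\end{remark}

\section{Brauer classes and their values} \label{sec:values}

\begin{proposition} \label{prop:values}
Let $\Y$ be a smooth separated DM stack of finite type over $k$ and let $c \in \Br \Y$. If $c(y) = 0$ for all fields $F/k$ and all $y \in \Y(F)$, then $c = 0$.
\end{proposition}

\begin{proof}
We first recall why, on any such stack, a class which vanishes on a dense open substack is zero. A $\Gm$-gerbe $\G \to \Y$ is trivial if and only if $\G$ carries a line bundle on which the band $\Gm$ acts with weight $1$. Suppose that there is such a line bundle above a dense open substack of $\Y$. As $\G$ is noetherian, it extends to a coherent sheaf on $\G$ \cite[Cor.~15.5]{LMB00}. The double dual of this sheaf is reflexive of rank $1$, hence a line bundle because $\G$ is regular. Its weight is locally constant, hence equal to $1$. So $\G$ is trivial.

We may therefore assume that $\Y$ is connected and replace it by any non-empty open substack. Every non-empty DM stack has a non-empty open substack $[U/G]$ with $U$ affine and $G$ a finite group \cite[Cor.~6.1.1]{LMB00}, so we take $\Y = [U/G]$.

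Let $V$ be the regular representation of $G$, viewed as an affine space. The group $G$ acts freely on the affine open subset $V^\circ$ of vectors with distinct coordinates. Thus the vector bundle $\mathcal{V} = [(U \times V)/G]$ over $\Y$ contains the smooth scheme $W = (U \times V^\circ)/G$ as a dense open substack. By hypothesis the pull-back of $c$ vanishes at the generic point of $W$. It then vanishes on a dense open subset of $W$, and so on $\mathcal{V}$ by the first paragraph. Restricting to the zero section gives $c = 0$.
\end{proof}

\begin{remark}
The first paragraph is Lieblich's argument with twisted sheaves \cite[Prop.~3.1.3.3]{Lie08}; see also \cite[Prop.~2.5]{AM20}. The last is the usual construction of a versal torsor \cite{GMS03}. For smooth quotient stacks, Di Lorenzo and Pirisi \cite{DLP20,DLP22} go further and identify the Brauer group with a group of cohomological invariants.
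\end{remark}

\section{Purity} \label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}

(1) $\Rightarrow$ (5). Apply (1) to the point $f(t) \in \X(F((t)))$. By \ref{B}, the class $b(f(t))$ is the image of some $a \in \Br F$. For $u \in F^\times$, the $F$-embedding
\[
F((t)) \to F((t)), \quad t \mapsto ut^n,
\]
carries the torsor $z^n = t$ to $z^n = ut^n$, which is isomorphic to $z^n = u$. Hence $b(f(u))$ and $a$ have the same image in $\Br F((t))$. By \ref{B} again $b(f(u)) = a$, which is independent of $u$.

\smallskip
(5) $\Rightarrow$ (4). Let $\Sec$ be a sector of order $n$. Let $q \colon (B\mu_n)_\Sec \to \Sec$ be the projection and $e$ the section given by the trivial torsor. Put
\[
c = f_\Sec^*b - q^*e^*f_\Sec^*b.
\]
By Kummer theory, a point of $(B\mu_n)_\Sec$ over a field $F$ consists of some $f \in \Sec(F)$ and a torsor $z^n = u$ with $u \in F^\times$. The value of $c$ at this point is $b(f(u)) - b(f(1)) = 0$. By \ref{D} we may apply Proposition~\ref{prop:values} to $(B\mu_n)_\Sec$. Thus $c = 0$, which gives (4).

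\smallskip
(4) $\Rightarrow$ (3). The map $f$ is pulled back from the universal one along a morphism $T \to I_{\mu_n}\X$, and $I_{\mu_n}\X$ is the disjoint union of the sectors of order $n$.

\smallskip
(3) $\Rightarrow$ (2). Take $T = \Spec F$.

\smallskip
(2) $\Rightarrow$ (1). Let $\OO \supseteq k$ be a discrete valuation ring with fraction field $K$ and residue field $F$, and let $x \in \X(K)$. By Cohen's structure theorem the completions are $\widehat{\OO} = F[[t]]$ and $\widehat{K} = F((t))$. By Proposition~\ref{prop:formula}, the image of $b(x)$ in $\Br \widehat{K}$ is a value of $f^*b$ for some representable $f \colon (B\mu_m)_F \to \X$. By (2) it comes from $\Br F$, so it lies in $\Br \widehat{\OO}$.

We return to $\OO$ by the standard lattice argument. Passing to matrix algebras, we can represent $b(x)$ by a central simple $K$-algebra $A$ such that $A \otimes_K \widehat{K}$ contains an Azumaya $\widehat{\OO}$-order $\Lambda$. Then $A \cap \Lambda$ is an $\OO$-order in $A$ with completion $\Lambda$, so it is also Azumaya. Hence $b(x) \in \Br \OO$. \qed

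\begin{remark}
The implication (1) $\Rightarrow$ (5) is an instance of the principle that unramified invariants of a group with a rational versal torsor are constant \cite[Part~I, \S 33]{GMS03}. Its converse follows directly from Proposition~\ref{prop:formula}, by taking $u = t$ over $F((t))$. Neither direction uses the smoothness of $\X$.
\end{remark}

\subsection{An example}
Condition (5) can be checked by hand in concrete cases.

\begin{example}[Grunwald--Wang]
Let $\X = B(\Z/8\Z)$ over $\Q$, and let $b$ be the cup product of the universal torsor with $16 \in \HH^1(\Q,\mu_8)$. In \cite[\S 7.5]{LS24} this class is shown to be unramified by means of Harari's formal lemma. We verify (5) instead.

A representable map $f \colon (B\mu_n)_F \to \X$ includes an injection $\gamma \colon \mu_n \to \Z/8\Z$ over $F$. So $n$ divides $8$ and $F$ contains the $n$th roots of unity. Identify the Cartier dual of $\gamma$ with the power map $\mu_8 \to \mu_n$. Then
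\[
b(f(u)) - b(f(1)) = \gamma_*(u) \cup 16
\]
is the cup product of $u$ with the class of $16$ in $F^\times/F^{\times n}$. That class is trivial: we have $16 = 2^4$, and if $n = 8$ then $16 = (\sqrt{2})^8$ with $\sqrt{2} \in F$. Hence $b$ is unramified.
\end{example}

\begin{thebibliography}{GMS03}

\bibitem[AGV08]{AGV08} D.~Abramovich, T.~Graber and A.~Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. \textbf{130} (2008), 1337--1398.

\bibitem[Ach24]{Ach24} N.~Achenjang, \emph{On Brauer groups of tame stacks}, arXiv:2410.06217.

\bibitem[AM20]{AM20} B.~Antieau and L.~Meier, \emph{The Brauer group of the moduli stack of elliptic curves}, Algebra Number Theory \textbf{14} (2020), 2295--2333.

\bibitem[Bog87]{Bog87} F.~A.~Bogomolov, \emph{The Brauer group of quotient spaces of linear representations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{51} (1987), 485--516.

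\bibitem[BV24]{BV24} G.~Bresciani and A.~Vistoli, \emph{An arithmetic valuative criterion for proper maps of tame algebraic stacks}, Manuscripta Math. \textbf{173} (2024); arXiv:2210.03406.

\bibitem[CT12]{CT12} J.-L.~Colliot-Th\'el\`ene, \emph{Groupe de Brauer non ramifi\'e de quotients par un groupe fini}, arXiv:1201.1815.

\bibitem[CTS21]{CTS21} J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[Dhi26]{Dhi26} A.~Dhillon, \emph{Adelic points and unramified Brauer approximation for classifying stacks}, arXiv:2609.02819.

\bibitem[DLP20]{DLP20} A.~Di Lorenzo and R.~Pirisi, \emph{Brauer groups of moduli of hyperelliptic curves via cohomological invariants}, arXiv:2002.11065.

\bibitem[DLP22]{DLP22} A.~Di Lorenzo and R.~Pirisi, \emph{Cohomological invariants and Brauer groups of algebraic stacks in positive characteristic}, arXiv:2207.08792.

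\bibitem[Edi92]{Edi92} B.~Edixhoven, \emph{N\'eron models and tame ramification}, Compositio Math. \textbf{81} (1992), 291--306.

\bibitem[GMS03]{GMS03} S.~Garibaldi, A.~Merkurjev and J.-P.~Serre, \emph{Cohomological invariants in Galois cohomology}, Amer. Math. Soc., 2003.

\bibitem[KT24]{KT24} A.~Kresch and Yu.~Tschinkel, \emph{Unramified Brauer group of quotient spaces by finite groups}, arXiv:2401.08547.

\bibitem[LMB00]{LMB00} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Lie08]{Lie08} M.~Lieblich, \emph{Twisted sheaves and the period-index problem}, Compos. Math. \textbf{144} (2008), 1--31.

\bibitem[LS24]{LS24} D.~Loughran and T.~Santens, \emph{Malle's conjecture and Brauer groups of stacks}, arXiv:2412.04196.

\bibitem[LS26]{LS26} D.~Loughran and T.~Santens, \emph{The leading constant in Malle's conjecture}, arXiv:2606.04983.

\bibitem[LA17]{LA17} G.~Lucchini Arteche, \emph{The unramified Brauer group of homogeneous spaces with finite stabilizer}, arXiv:1709.01170.

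\bibitem[Neu99]{Neu99} J.~Neukirch, \emph{Algebraic number theory}, Springer, 1999.

\bibitem[Oes18]{Oes18} J.~Oesinghaus, \emph{Geometric Brauer residue via root stacks}, arXiv:1803.04326.

\bibitem[Ols16]{Ols16} M.~Olsson, \emph{Algebraic spaces and stacks}, Amer. Math. Soc., 2016.

\bibitem[Ser79]{Ser79} J.-P.~Serre, \emph{Local fields}, Springer, 1979.

\end{thebibliography}

\end{document}
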